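\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Locally $\alpha$-stable L\'evy-type processes at the endpoint of the balance condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real-valued locally $\alpha$-stable process with $\alpha<1$ is known to be uniquely defined when its drift is $\eta$-H\"older with $\alpha+\eta>1$. For $\alpha+\eta=1$, uniqueness has been known under a smallness assumption. We show that without smallness the answer depends on the skewness of the noise. For symmetric noise it suffices that the drift be continuous and $O(|x-z|^{1-\alpha})$ at each of its zeros $z$, with an arbitrary constant depending on $z$. The process is then unique, strong Feller, and has a transition density. State-dependent intensity and a class of residual jumps are allowed. For every non-zero skewness we construct a bounded $(1-\alpha)$-H\"older drift for which weak uniqueness fails.
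\end{abstract}

\section{Introduction}

A L\'evy-type model is specified by a velocity field and a state-dependent jump kernel, and the first thing to settle is whether these data determine a process. For stable-like jumps of index $\alpha<1$ this is delicate, since the drift is the term of highest order in the generator. Tanaka, Tsuchiya and Watanabe \cite{TTW} found that an $\eta$-H\"older drift can destroy weak uniqueness if $\alpha+\eta<1$. Under the \emph{balance condition} $\alpha+\eta>1$, Kulik \cite[Theorem 3.1]{Ku} proved well-posedness, the strong Feller property and the existence of a density for a wide class of \emph{locally $\alpha$-stable} models. Song and Xie \cite{SX} reached $\alpha+\eta=1$ for drifts of small H\"older norm, and listed the case of a general norm as open. We consider two questions in dimension one.
\begin{itemize}
\item[(I)] Does uniqueness hold at the endpoint $\alpha+\eta=1$ when the drift is large?
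\item[(II)] At which points of the state space is a balance condition needed?
\end{itemize}
For additive stable noise we answer (I) completely: uniqueness holds for all bounded $(1-\alpha)$-H\"older drifts if and only if the noise is symmetric. As for (II), only the zeros of the drift matter, and in the symmetric case a pointwise bound at each zero is enough. The resulting theorem contains the case $\alpha<1$ of \cite[Theorem 3.1]{Ku} and keeps all its conclusions.

The parametrix series of \cite{Ku} converges because of a factor $t^\delta$ with $\delta<(\alpha+\eta-1)/\alpha$. No such factor is available at the endpoint, and our argument is not perturbative. For a smooth drift $B$, the sensitivity of the resolvent to $B$ is a product $vm$, where $v$ is the derivative of a monotone solution of the resolvent equation and $m$ is an occupation density. For symmetric noise, a three-point identity with a positive remainder bounds $B^2vm$ pointwise, regardless of the regularity of $B$. A local form of this bound gives a power decay near a zero of critical order, however large the constant. The drift can therefore be switched off near its zeros at a small cost.

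Section \ref{s2} fixes the notation and Section \ref{s3} states the results. Section \ref{s4} contains the basic estimate. Sections \ref{s5} and \ref{s6} prove the two theorems, and three short auxiliary proofs are given in the Appendix.

\section{Notation and preliminaries}\label{s2}

Throughout, $\alpha\in(0,1)$ and $a=1-\alpha$. We write $I_r(z)=(z-r,z+r)$, and $\|\cdot\|$ is the supremum norm. The subscripts in $C_b$, $C_0$, $C_\infty$ mean bounded, compactly supported, and vanishing at infinity. The operator under study is
\begin{equation}\label{L}
L\phi(x)=b(x)\phi'(x)+\int_\R\big(\phi(x+u)-\phi(x)\big)\mu(x,du),
\end{equation}
with the non-negative kernel
\[
\mu=\mu^{(\alpha)}+\nu,\qquad \mu^{(\alpha)}(x,du)=\lambda(x)\frac{1+\rho(x)\sgn u}{|u|^{1+\alpha}}\,du,\qquad |\rho|\le1 .
\]
The residual kernel $\nu$ may be signed. Our $b$ is the compensated drift $\widetilde b$ of \cite{Ku}. The \emph{martingale problem} for $L$ is posed on $C_0^2$, for c\`adl\`ag processes and arbitrary initial laws. We use three general facts.
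\begin{itemize}
\item[(A)] Suppose that $L$ maps $C_0^2$ into $C_\infty$, and that its symbol $\psi$ satisfies $\limsup_{|x|\to\infty}\sup_{|\xi|\le1/|x|}|\psi(x,\xi)|<\infty$. Then solutions exist. If they are unique, they form a Feller process whose generator extends $L$ \cite[Theorem 1.1 and Section 3]{Kuhn}.
\item[(B)] Suppose that solutions exist, and that near each point the coefficients of $L$ coincide with those of an operator with a well posed martingale problem. Then the problem for $L$ is well posed \cite[Theorems 4.6.1, 4.6.2]{EK}.
\item[(C)] Uniqueness holds if, for all large $q$, the measure $\mathcal S(\phi)=\E\int_0^\infty e^{-qt}\phi(X_t)\,dt$ is determined by the initial law of the solution $X$ \cite[Corollary 4.4.3]{EK}. Multiplying $L$ by a continuous function bounded away from $0$ and $\infty$ amounts to an invertible time change, and does not affect uniqueness \cite[Section 6.1]{EK}.
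\end{itemize}

\section{The main results}\label{s3}
\subsection{Conditions}
\begin{itemize}
\item[$\mathbf H^{cont}$.] The functions $b,\lambda,\rho$ are continuous, $|b(x)|\le C(1+|x|)$, and $0<\lambda_{\min}\le\lambda\le\lambda_{\max}$. The map $x\mapsto\int\phi(u)\nu(x,du)$ is continuous for $\phi\in C_0(\R\setminus\{0\})$.
\item[$\mathbf H^{\nu}$.] For some $\beta\in(0,\alpha)$ we have $|\nu|(x,\{|u|>r\})\le Cr^{-\beta}$, $r\le1$. Moreover, $\sup_x|\nu|(x,\{|u|>r\})\to0$ as $r\to\infty$.
\item[$\mathbf H^{zero}$.] Each zero of $b$ has a neighbourhood $U$ on which one of the following holds.
\begin{itemize}
\item[(i)] (Strict balance.) The drift $b$ is $\eta$-H\"older with $\alpha+\eta>1$, the functions $\lambda,\rho$ are H\"older, and $\int_{|u|\le1}u\,\nu(x,du)$ is continuous in $x$.
\item[(ii)] (Endpoint.) The skewness $\rho$ vanishes,
\begin{equation}\label{Hel}
\sup_{x\in U}\int_\R\Big(\sqrt{\mu(x,du)}-\sqrt{\mu^{(\alpha)}(x,du)}\Big)^2<\infty,
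\end{equation}
and at every zero $z\in U$ of $b$
\begin{equation}\label{crit}
b(x)=O(|x-z|^{1-\alpha}),\qquad x\to z .
\end{equation}
\end{itemize}
\end{itemize}
The first two conditions imply the hypotheses of (A).

\begin{rem}
Condition \eqref{crit} holds for every locally $(1-\alpha)$-H\"older function, and for its product with any positive continuous function. The zero set may be arbitrary, and the constant in \eqref{crit} need not be locally bounded in $z$. The exponent cannot be lowered, by the example in \cite{TTW}.

The Hellinger bound \eqref{Hel} holds if $|\nu|(x,\R)$ is bounded. This covers exponential tempering, truncation, and resetting at a bounded rate. It also holds if $\nu$ has a density bounded by $C|u|^{-1-\beta}$ near $0$, with $\beta<\alpha/2$.
\end{rem}

\subsection{The main statements}

\begin{thm}\label{t1}
Assume $\mathbf H^{cont}$, $\mathbf H^\nu$ and $\mathbf H^{zero}$. Then the martingale problem for $L$ is well posed. Its solution is the only Feller process whose generator agrees with $L$ on $C_0^2$. This process is strong Feller and has a transition density.
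\end{thm}

For $\alpha<1$, \cite[Theorem 3.1]{Ku} is the special case where (i) holds on the whole line, with H\"older constants uniform over $|x-y|\le1$. We use that result near zeros of type (i).

The second theorem shows that the assumption $\rho=0$ in (ii) cannot be replaced by any other constant value of $\rho$. Consider
\begin{equation}\label{SDE}
X_t=x+\int_0^tb(X_s)\,ds+Z_t,
\end{equation}
where $Z$ is the strictly $\alpha$-stable process with L\'evy measure $\mu^{(\alpha)}$ and constant $\lambda>0$, $\rho\in[-1,1]$.

\begin{thm}\label{t2}
Let $\rho\ne0$. There exist a compact set $\mathcal C$ and a point $x$ such that, for all sufficiently large $K$, equation \eqref{SDE} with
\[
b(y)=-K\sgn(\rho)\,\big(\dist(y,\mathcal C)\wedge1\big)^{1-\alpha}
\]
has two strong solutions with different laws.
\end{thm}

\subsection{SDEs}
\begin{prop}\label{pSDE}
Let $\rho=0$. Let $b$ be continuous, of at most linear growth, and satisfy \eqref{crit} at each zero. Then for every $x$ and almost every path of $Z$, the integral equation \eqref{SDE} has exactly one solution. This solution is adapted to $Z$.
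\end{prop}

Together with Theorem \ref{t2}, this answers question (I).

\begin{cor}\label{dich}
Weak uniqueness holds for \eqref{SDE} for all $x$ and all bounded $(1-\alpha)$-H\"older $b$ if and only if $\rho=0$.
\end{cor}

\subsection{Possible extensions}
Theorem 3.2 of \cite{Ku} approximates $X_t$ in total variation, as $t\to0$, by a non-linear regression with an $\alpha$-stable innovation. Unlike well-posedness, this does not survive at the endpoint.

\begin{prop}\label{preg}
Let $\rho=0$, $b(y)=|y|^{1-\alpha}\sgn y$ and $x=0$ in \eqref{SDE}. Then the total variation distance from the law of $X_t$ to the set of all $\alpha$-stable laws is positive and does not depend on $t>0$.
\end{prop}

We do not know whether \eqref{Hel} can be dropped from (ii). Our proof of uniqueness uses the order of the real line and the time-homogeneity of $b$. It does not treat large endpoint drifts that depend on time or act in higher dimensions.

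\subsection{Some related results}
\emph{1. Strict balance.} Multidimensional theorems under $\alpha+\eta>1$ were obtained in \cite{Ku19,Zhao}, and for variable $\alpha$ and singular kernels in \cite{KKS}. Time-integrable drifts are treated in \cite{TW}. Path-by-path uniqueness in any dimension is proved in \cite{Priola,TW} for $\eta>1-\alpha/2$.

\emph{2. The endpoint.} The closest result is \cite[Theorem 2.4]{SX}. It allows any dimension, time dependence and non-symmetric kernels, but requires a small $C^{1-\alpha}$ norm. For $0<|\rho|<1$ the noise in Theorem \ref{t2} belongs to the class considered there. Thus the problem left open in \cite[Remark 2.5]{SX} has a negative answer in general, and a positive answer for symmetric autonomous equations on the line. For large $C^{1-\alpha}$ drifts and the fractional Laplacian, Silvestre \cite{Sil} proved a priori H\"older estimates.

\emph{3. Borrowed tools.} The positivity \eqref{Prat} of the symmetrized signed Riesz kernel is due to Prat \cite{Prat}, following Melnikov's argument for the Cauchy kernel \cite{Mel}. Identity \eqref{Cot} is an analogue of Cotlar's identity for the Hilbert transform \cite{Cot}. Corollary \ref{decay} uses Widman's hole-filling argument \cite{Wid}. Comparison with monotone approximations of the drift, and the resolvent perturbation argument of Stroock and Varadhan, are classical. The new point is the use of the three-point identity for the pair $(v,m)$.

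\section{Preliminaries to the proofs: smooth drifts and a three-point estimate}\label{s4}

\subsection{The resolvent and its dependence on the drift}
In this section $Z$ has the L\'evy measure $\mu_0(du)=\alpha|u|^{-1-\alpha}du$ and generator $A$. Put
\[
k(x)=|x|^{-\alpha}\sgn x,\qquad \K\phi=k*\phi .
\]
Integration by parts gives $A\phi=-\K\phi'$ for $\phi\in C_b^1$ with $\phi'\in L_1$. Fix $q>0$. For $B\in C_b^2$, let $X^x$ solve \eqref{SDE} with drift $B$, and put $R^B\phi(x)=\E\int_0^\infty e^{-qt}\phi(X^x_t)\,dt$. A \emph{ramp} is a smooth non-decreasing function equal to $0$ near $-\infty$ and to $1$ near $+\infty$.

\begin{lem}\label{smooth}
For a ramp $f$, the function $w=R^Bf$ is non-decreasing, $w(-\infty)=0$, and $w(+\infty)=1/q$. It belongs to $C^2_b$, with a norm bounded in terms of $q$, $f$ and $\|B\|_{C^2}$, and it solves $qw-Bw'-Aw=f$.
\end{lem}
The proof is in the Appendix. Fix two ramps $f,f_*$ and set
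\[
w=R^Bf,\quad M=R^{-B}f_*,\quad v=w',\quad m=M',\quad \J(B)=\int f_*'\,w\,dx .
\]
Then $v,m\ge0$, $\int v=\int m=1/q$, and
\begin{equation}\label{eqs}
Bv-\K v=g:=qw-f,\qquad Bm+\K m=h:=f_*-qM,
\end{equation}
with $|g|,|h|\le1$. Constants may depend on $\alpha,q,f,f_*$. In the estimates below they never depend on the derivatives of $B$.

\begin{lem}\label{der}
Let $B^\theta=B^0+\theta\dot B$ with $B^0,\dot B\in C_b^2$. Then
\[
\frac d{d\theta}\J(B^\theta)=\int\dot B\,v^\theta m^\theta\,dx .
\]
\end{lem}
\begin{proof}
The difference $W=w^{\theta'}-w^\theta$ satisfies
\[
qW-B^\theta W'+\K W'=(\theta'-\theta)\dot Bv^{\theta'} .
\]
By Dynkin's formula, $\|W\|\to0$ as $\theta'\to\theta$. Since $W$ stays bounded in $C_b^2$, also $v^{\theta'}\to v^\theta$ uniformly. Integrate the equation against $m=m^\theta$. As $k$ is odd, \eqref{eqs} turns the left side into $q\int mW-\int hW'$. This equals $\int f_*'W$, because $h(\pm\infty)=0$ and $h'=f_*'-qm$. Divide by $\theta'-\theta$ and pass to the limit.
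\end{proof}

\subsection{The three-point estimate}
For bounded compactly supported $\phi,\psi$, Fubini's theorem gives
\begin{equation}\label{Cot}
\big[\K\phi\cdot\K\psi-\K(\phi\K\psi+\psi\K\phi)\big](z)=\iint\mathfrak p(x,y,z)\phi(x)\psi(y)\,dx\,dy,
\end{equation}
where
\[
\mathfrak p(x,y,z)=k(z-x)k(z-y)+k(x-y)k(x-z)+k(y-x)k(y-z).
\]
If the gaps between neighbouring points of the triple are $s\le t$, then
\begin{equation}\label{Prat}
\mathfrak p=\frac{s^\alpha+t^\alpha-(s+t)^\alpha}{s^\alpha t^\alpha(s+t)^\alpha}\ge\frac{2-2^\alpha}{(s+t)^{2\alpha}}\ge\frac{2-2^\alpha}{4^{\alpha}\,(|x-z|\vee|y-z|)^{2\alpha}},
\end{equation}
since $(s+t)^\alpha-t^\alpha\le(2s)^\alpha-s^\alpha$ by concavity. For a point $z$ and $r\in(0,1]$ define
\[
v_r=\int\frac{r\,v(y)\,dy}{(r+|y-z|)^{1+\alpha}},\quad m_r=\int\frac{r\,m(y)\,dy}{(r+|y-z|)^{1+\alpha}},\quad \Xi(z,r)=\int_0^rv_sm_s\frac{ds}s .
\]
The last integral is finite because $v,m$ are bounded. We have
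\begin{equation}\label{triv}
r^{-\alpha}\int_{I_{4r}(z)}v\le Cv_r\le Cr^{-\alpha},\qquad v_rm_r\le C\,\Xi(z,r).
\end{equation}
The first pair of inequalities holds for $m$ as well. The last one follows from $v_s\ge v_r/2$ and $m_s\ge m_r/2$ for $s\in[r/2,r]$.

\begin{lem}\label{key}
Let $\kappa\ge1$, $r\le1$, and $|B|\le\kappa r^a$ on $I_{2r}(z)$. Then
\[
(B^2vm)(z)+\Xi(z,r)\le C\kappa^2\,(v_rm_r+r^a).
\]
\end{lem}
\begin{proof}
Take $z=0$ and write $I_r=I_r(0)$. Let $\chi$ equal $1$ on $I_r$, vanish outside $I_{2r}$, and be linear in between. Put
\[
\tilde v=\chi v,\quad \tilde m=\chi m,\quad G=B\tilde v-\K\tilde v,\quad H=B\tilde m+\K\tilde m .
\]

\emph{Step 1: Bounds for $G$ and $H$.} We claim that
\begin{equation}\label{GH}
\sup_{I_{2r}}|G|\le C\kappa(v_r+r),\qquad \mathrm{Lip}\big(G-qw;\,I_{r/2}\big)\le C\,\frac{v_r+r}{r},
\end{equation}
and that $H$ and $H+qM$ satisfy the same bounds with $m_r$ in place of $v_r$. Split $v=v^0+v^\infty$, where $v^0=v1_{I_{4r}}$. By \eqref{eqs},
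\[
G=\chi\,(g+\K v^\infty)+\big[\chi\K v^0-\K(\chi v^0)\big].
\]
The bracket is at most $Cv_r$ in modulus, since $|k(x-y)(\chi(x)-\chi(y))|\le r^{-\alpha}$. On $I_{2r}$ we have $|(\K v^\infty)'|\le Cv_r/r$, and the oscillation of $g$ is at most $q\int_{I_{2r}}v+4r\|f'\|$. Hence $g+\K v^\infty$ oscillates by at most $C(v_r+r)$ on $I_{2r}$. This function equals $Bv-\K v^0$, so its mean over $I_{2r}$ is bounded in modulus by $C\kappa r^{-\alpha}\int v^0\le C\kappa v_r$. This proves the first bound.

On $I_{r/2}$ we have $G-qw=-f+\K((1-\chi)v)$, and $(1-\chi)v$ vanishes on $I_r$. Differentiation gives the second bound. The argument for $H$ is the same, starting from the second equation in \eqref{eqs}.

\emph{Step 2: The identity.} The definitions of $G$ and $H$ give
\[
\tilde v\K\tilde m+\tilde m\K\tilde v=\tilde vH-\tilde mG,\qquad (\K\tilde v+G)(H-\K\tilde m)=B^2\tilde v\tilde m .
\]
Substituting these in \eqref{Cot}, we get
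\begin{multline}\label{id}
(B^2vm)(0)+\iint\mathfrak p(x,y,0)\tilde v(x)\tilde m(y)\,dx\,dy=G(0)H(0)\\
+\int k(y)\big(H(y)-H(0)\big)\tilde v(y)\,dy-\int k(y)\big(G(y)-G(0)\big)\tilde m(y)\,dy .
\end{multline}
Since $w$ and $M$ are non-decreasing, both $k(y)(w(y)-w(0))$ and $k(y)(M(y)-M(0))$ are non-negative. Use this and the Lipschitz bounds on $I_{r/2}$, and the supremum bounds on $I_{2r}\setminus I_{r/2}$. For $y\in I_{2r}$ we obtain
\begin{align*}
k(y)(H(y)-H(0))&\le C\kappa r^{-\alpha}(m_r+r),\\
-k(y)(G(y)-G(0))&\le C\kappa r^{-\alpha}(v_r+r).
\end{align*}
By \eqref{triv}, the right side of \eqref{id} is at most
\[
C\kappa^2(v_r+r)(m_r+r)\le C\kappa^2(v_rm_r+r^a).
\]

\emph{Step 3: Comparison with $\Xi$.} We have $\Xi(0,r)=\iint\Theta(x,y)v(x)m(y)\,dx\,dy$, where
\[
\Theta(x,y)=\int_0^r\frac{s\,ds}{(s+|x|)^{1+\alpha}(s+|y|)^{1+\alpha}} .
\]
By symmetry let $|x|\le|y|$. If $|y|<r$, then by \eqref{Prat}
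\[
\Theta\le\int_0^\infty s^{-\alpha}(s+|y|)^{-1-\alpha}ds=C|y|^{-2\alpha}\le C\,\mathfrak p(x,y,0).
\]
If $|y|\ge r$, then $\Theta\le Cr^2(r+|x|)^{-1-\alpha}(r+|y|)^{-1-\alpha}$. Since $\mathfrak p\ge0$, it follows that $\Xi(0,r)\le C\iint\mathfrak p\,\tilde v\tilde m+Cv_rm_r$. Step 2 completes the proof.
\end{proof}

\begin{cor}\label{decay}
For every $\kappa\ge1$ there are $c=c(\kappa)\in(0,a/2]$ and $C_\kappa$ with the following properties. If $|B|\le\kappa$ on $I_2(z)$, then
\begin{equation}\label{top}
(B^2vm)(z)+\Xi(z,1)\le C_\kappa,\qquad \int_{I_r(z)}\sqrt{vm}\le C_\kappa r^\alpha,\quad r\le1 .
\end{equation}
If $0<s\le t\le1$ and $|B|\le\kappa r^a$ on $I_{2r}(z)$ for all $r\in[s,t]$, then
\begin{equation}\label{dec}
(B^2vm)(z)+\Xi(z,s)\le C_\kappa(s/t)^{c}\big(\Xi(z,t)+t^a\big).
\end{equation}
\end{cor}
\begin{proof}
The first bound in \eqref{top} is Lemma \ref{key} with $r=1$. By the Cauchy--Schwarz inequality and \eqref{triv}, the integral in \eqref{top} is at most $Cr^\alpha(v_rm_r)^{1/2}\le Cr^\alpha\Xi(z,1)^{1/2}$.

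Next, $v_rm_r=r\,\partial_r\Xi$. So the lemma gives $c\,\Xi\le r\,\partial_r\Xi+r^a$ on $[s,t]$, with $c=\min(a/2,(C\kappa^2)^{-1})$. Thus $\partial_r(r^{-c}\Xi)\ge-r^{a-c-1}$, and integration bounds $\Xi(z,s)$ as in \eqref{dec}. Finally, $(B^2vm)(z)\le C_\kappa(\Xi(z,s)+s^a)$ by the lemma and \eqref{triv}.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s5}

\subsection{Switching off the drift near its zeros}
Fix a $C^2$ function $\omega_0:[0,\infty)\to[0,1]$ such that $\omega_0(t)=t^3$ near $0$, $\omega_0(t)=1$ for $t\ge1/3$, and $\omega_0(t)\ge t^3\wedge1$. Let $\Gamma\neq\emptyset$ be compact and $\eps\in(0,1)$. Let $S$ be the union of the cells $[i\eps,(i+1)\eps]$, $i\in\mathbb Z$, that meet $\Gamma$, and put
\[
\omega(x)=\omega_0\big(\dist(x,S)/\eps\big).
\]
Then $\omega\in C_b^2$, $\omega=0$ on $S$, and $\Gamma$ lies in the interior of $S$.

\begin{prop}\label{off}
Given $\Gamma$ and $\kappa\ge1$, there are $C,c'>0$ such that
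\[
|\J(B)-\J(\omega B)|\le C\eps^{c'}
\]
for all $\eps\in(0,1)$ and all $B\in C_b^2$ with $|B(x)|\le\kappa(\dist(x,\Gamma)+\eps)^a$ on $\R$.
\end{prop}
\begin{proof}
For $\theta\in(0,1]$ put $B^\theta=(\omega+\theta(1-\omega))B$, and let $v,m,\Xi$ correspond to $B^\theta$. The derivative $\dot B=(1-\omega)B$ vanishes outside $T=\{\dist(\cdot,\Gamma)\le2\eps\}$, and
\begin{equation}\label{dotB}
|\dot B|\,vm\le\frac{\big((B^\theta)^2vm\big)^{1/2}}{\theta\vee\omega}\sqrt{vm}.
\end{equation}
If $\dist(z,\Gamma)\le3\eps$, then $|B^\theta|\le6\kappa r^a$ on $I_{2r}(z)$ for all $r\in[\eps,1]$. Corollary \ref{decay} with $c=c(6\kappa)$ gives, at such points,
\begin{equation}\label{first}
((B^\theta)^2vm)(z)+\Xi(z,\eps)\le C\eps^c .
\end{equation}
Put $d=d(z)=\dist(z,\eps\mathbb Z)$ and $\gamma=\alpha c/12$. We claim that, for $z\in T$ with $d>0$,
\begin{equation}\label{claim}
|\dot B|\,vm\le C\eps^{c/2}\,\theta^{\gamma-1}d^{-3\gamma}\sqrt{vm}.
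\end{equation}

If $z\notin S$, then $\omega(z)\ge d^3$. Hence $\theta\vee\omega\ge\theta^{1-\gamma}d^{3\gamma}$, and \eqref{claim} follows from \eqref{dotB} and \eqref{first}.

If $z\in S$, then $I_d(z)\subset S$, and $|B^\theta|\le2\kappa\theta\eps^a$ on this interval. Put $s=\theta^{1/a}\eps$. If $s\le d/2$, apply \eqref{dec} on $[s,d/2]$ and then \eqref{first}. Otherwise apply \eqref{first} alone. In both cases
\[
\big((B^\theta)^2vm\big)^{1/2}\le C\eps^{c/2}\big(1\wedge(s/d)\big)^{c/2}\le C\eps^{c/2}(s/d)^{a\gamma}\le C\eps^{c/2}\theta^\gamma d^{-3\gamma},
\]
which gives \eqref{claim} again.

At most $C/\eps$ points of $\eps\mathbb Z$ lie within $3\eps$ of $\Gamma$. Applying \eqref{top} at each of them, and using $\int\sqrt{vm}\le1/q$, we get
\[
\int_{T\cap\{d\le t\}}\sqrt{vm}\le C\min(1,t^\alpha/\eps),\qquad t>0.
\]
As $3\gamma<\alpha$, integration against $t^{-1-3\gamma}dt$ yields
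\[
\int_Td^{-3\gamma}\sqrt{vm}\le C\eps^{-3\gamma/\alpha}=C\eps^{-c/4}.
\]
By Lemma \ref{der} and \eqref{claim}, $|\frac d{d\theta}\J(B^\theta)|\le C\eps^{c/4}\theta^{\gamma-1}$. Integrate over $\theta\in(0,1]$.
\end{proof}

\subsection{Convergence of the resolvents}
\begin{prop}\label{conv}
Let $b$ be continuous, satisfy \eqref{crit} at each zero, and be equal to non-zero constants near $+\infty$ and near $-\infty$. Then, for every ramp $f$ and every $z\in\R$, the limit
\[
Rf(z)=\lim_{B\in C_b^2,\ \|B-b\|\to0}R^Bf(z)
\]
exists.
\end{prop}
\begin{proof}
\emph{Step 1: $\J(B)$ converges for every ramp $f_*$.} The zero set of $b$ is compact. By \eqref{crit}, it is the union of the compact sets
\begin{equation}\label{Gn}
\Gamma_n=\{z:\ |b(x)|\le n|x-z|^a\text{ for all }x\},\qquad n\ge1.
\end{equation}
Fix $\delta\in(0,1/2)$. For each non-empty $\Gamma_n$ choose $\eps_n$ such that the bound of Proposition \ref{off}, with $\kappa=n+1$, is at most $\delta2^{-n}$. Let $S_n,\omega_n$ be the corresponding set and function. The interiors of finitely many $S_n$ cover the zero set. Let $\Omega$ be the product of the corresponding $\omega_n$, with $\Omega=1$ if $b$ has no zeros. Then
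\[
b_*=\inf\{|b(x)|:\Omega(x)>0\}>0 .
\]

Let $B_0,B_1\in C_b^2$ satisfy $\|B_i-b\|\le\delta b_*$, and $\|B_i-b\|\le\eps_n^a$ for each of the chosen $n$. Then $|B_i|\le(n+1)(\dist(\cdot,\Gamma_n)+\eps_n)^a$ for these $n$. This bound is preserved when $B_i$ is multiplied by any of the cut-off functions. Applying Proposition \ref{off} to one factor at a time, we get
\[
|\J(B_i)-\J(\Omega B_i)|\le\delta .
\]
On the segment $B^\theta$ from $\Omega B_0$ to $\Omega B_1$ we have $|\dot B|\le2\delta b_*\Omega\le4\delta|B^\theta|$. By \eqref{top}, $|B^\theta|vm\le C\sqrt{vm}$ everywhere, with $C$ depending on $\|b\|$ but not on $\delta$. Lemma \ref{der} gives $|\J(\Omega B_0)-\J(\Omega B_1)|\le C\delta$. Hence $|\J(B_0)-\J(B_1)|\le C\delta$, and $\J(B)$ converges.

\emph{Step 2: No concentration of $v$.} We show that for each $z$ and $\delta>0$ there is $r>0$ such that $\int_{I_r(z)}v\le\delta$ for all $B$ close enough to $b$. Take $z=0$.

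If $b(0)\ne0$, then for small $r$ the function $|B|$ is bounded away from zero on $I_r$. By \eqref{eqs}, $\int_{I_r}v\le C\int_{I_r}(1+|\K v|)\le Cr^a$.

If $0\in\Gamma_n$, put $\phi(x)=|x|^{-a}\sgn(x)1_{r<|x|<1}$. For $\|B-b\|\le r^a$ we have $|\phi B|\le n+1$, so by \eqref{eqs}
\[
\int\phi\,\K v=\int\phi\,(Bv-g)\le\frac{n+1}q+\frac2\alpha .
\]
The left side equals $\int v\Phi$, with the even function
\[
\Phi(y)=\int_r^1x^{-a}\big(k(x-y)+k(x+y)\big)dx .
\]
For $y>0$ we have $\Phi(y)\ge-\int_0^yx^{-a}(y-x)^{-\alpha}dx=-\pi/\sin\pi\alpha$. For $|y|\le r$ we have $\Phi(y)\ge\log(1/r)$. Therefore $\int_{I_r}v\le C_n/\log(1/r)$.

\emph{Step 3.} Choose $f_*$ with $f_*'$ supported in the interval $I_r(z)$ of Step 2. Then $|R^Bf(z)-\J(B)|\le\delta$ for $B$ close to $b$. Since $\delta$ is arbitrary, Step 1 completes the proof.
\end{proof}

The measures $R^B(z,\cdot)$ have mass $1/q$, and they are tight because the drifts are uniformly bounded. So they converge weakly, and $R$ is given by a non-negative kernel of mass $1/q$.

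\subsection{The martingale problem: uniqueness}\label{uniq}
Solutions exist by (A). By (B), it suffices to work near a given point $x_0$. Take a small open interval $U\ni x_0$, and extend the coefficients from $\overline U$ to $\R$ by their values at the nearest endpoint. In case (ii), if an endpoint $e$ is a zero of $b$, extend $b$ beyond $e$ by $|x-e|\wedge1$ instead. The resulting operator $L_U$ satisfies $\mathbf H^{cont}$ and $\mathbf H^\nu$, so its martingale problem has solutions. We prove that they are unique. If $x_0$ is a zero of type (i), this is \cite[Theorem 3.1]{Ku}.

In the other two cases we shall find an operator $\mathcal N$ and a kernel $R$ such that every solution satisfies
\begin{equation}\label{pert}
\mathcal S(\phi)=\E\,R\phi(X_0)+\mathcal S(\mathcal NR\phi),
\end{equation}
with $\|\mathcal NR\phi\|\le\frac12\|\phi\|$ for large $q$. For two solutions with the same initial law, \eqref{pert} gives $\|\mathcal S-\mathcal S'\|_{TV}\le\frac12\|\mathcal S-\mathcal S'\|_{TV}$. Uniqueness then follows from (C). Since the coefficients of $L_U$ are bounded, test functions from $C_b^2$ may be used.

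\emph{The case $b(x_0)\ne0$.} After division by $|b|$, the operator is $\pm\partial_x+\mathcal N$, where $\mathcal N$ is the jump part. For $R=(q\mp\partial_x)^{-1}$ we have $\|R\phi\|\le\|\phi\|/q$ and $\|(R\phi)'\|\le2\|\phi\|$. Hence $\|\mathcal NR\phi\|\le Cq^{\alpha-1}\|\phi\|$. Dynkin's formula gives \eqref{pert} for $\phi\in C_b^2$, which is enough.

\emph{The case of a zero of type (ii).} After division by $\lambda/\alpha$, the principal kernel is $\mu_0$. The new drift, again denoted by $b$, is as in Proposition \ref{conv}.

We first reduce to a residual kernel of bounded mass. Let $\vartheta(x,u)$ be a jointly measurable density of $\mu(x,\cdot)$ with respect to $\mu(x,\cdot)+\mu_0$. Put $Y=(1-\vartheta)/\vartheta$ where $1/3\le\vartheta\le2/3$, and $Y=1$ elsewhere. Then $1/2\le Y\le2$. By \eqref{Hel}, both $\int(Y-1)^2\mu(x,du)$ and the total variation of $\nu_0=Y\mu-\mu_0$ are bounded in $x$.

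A solution $X$ is the sum of $X_0$, of $\int_0^tb(X_s)ds$, and of its jumps. Its jump measure has compensator $\mu(X_{s-},du)\,ds$ \cite[Theorem II.2.42]{JS}. The stochastic exponential of the compensated integral of $Y(X_{s-},u)-1$ is a positive square integrable martingale. By Girsanov's theorem \cite[Theorem III.3.24]{JS}, it transforms the law of $X$ into a solution with the same drift and the kernel $\mu_0+\nu_0$. The same transformation with $1/Y$ recovers the law of $X$ from the new law. It is therefore enough to prove uniqueness for
\[
L=b\,\partial_x+A+\mathcal N,\qquad \mathcal N\phi(x)=\int\big(\phi(x+u)-\phi(x)\big)\nu_0(x,du),
\]
where $\mathcal N$ is a bounded operator on bounded Borel functions.

Let $f$ be a ramp, let $B^-\le b\le B^+$ with $B^\pm\in C_b^2$, and put $w^\pm=R^{B^\pm}f$. Since $w^\pm$ are non-decreasing,
\[
(q-L)w^+\ge f-\mathcal Nw^+,\qquad (q-L)w^-\le f-\mathcal Nw^- .
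\]
By Dynkin's formula, any solution satisfies
\[
\E w^-(X_0)+\mathcal S(\mathcal Nw^-)\le\mathcal S(f)\le\E w^+(X_0)+\mathcal S(\mathcal Nw^+).
\]
Let $B^\pm\to b$ uniformly. By Proposition \ref{conv}, $w^\pm\to Rf$ boundedly and pointwise, so \eqref{pert} holds for ramps. As functionals of $\phi$, both sides of \eqref{pert} are finite signed measures, so it holds for all bounded Borel $\phi$. Finally, $\|\mathcal NR\phi\|\le C\|\phi\|/q$.

This proves well-posedness. By (A) the solution is a Feller process. Any Feller process whose generator extends $L$ solves the martingale problem, so it coincides with this one.

\subsection{The strong Feller property and the transition density}
Let $P_t$ be the semigroup of the process. For small $r>0$, take a continuous $\chi:\R\to[0,1]$ that vanishes on $[-r,r]$ and equals $1$ outside $[-2r,2r]$. Put
\[
J\phi(x)=\int\phi(x+u)\chi(u)\mu(x,du),\qquad \Lambda=J1 .
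\]
The operator with drift $b$ and kernel $(1-\chi)\mu$ again satisfies our conditions, so it generates a Feller process. Let $Q_t$ be the semigroup of this process killed at the rate $\Lambda$. It preserves $C_b$, and $\|Q_t\|\le\exp(-c_0r^{-\alpha}t)$ with $c_0>0$ independent of $r$. By uniqueness, $P_t$ is the perturbation of $Q_t$ by the bounded operator $J$. Thus, for $\phi\in C_\infty$ and hence for bounded Borel $\phi$,
\[
P_t\phi=Q_t\phi+\int_0^tQ_sJP_{t-s}\phi\,ds .
\]
The part of $J$ coming from $\mu^{(\alpha)}$ maps bounded Borel functions into $C_b$. The part coming from $\nu$ has norm at most $Cr^{-\beta}$. So $P_t\phi$ is within $(e^{-c_0r^{-\alpha}t}+Cr^{\alpha-\beta})\|\phi\|$ of a continuous function. Letting $r\to0$ gives the strong Feller property.

Next we show that the process with generator $L_U$ spends no time in a Lebesgue null set $E$. In case (i) it has a density by \cite[Theorem 3.1]{Ku}. In the other cases, inner regularity allows us to assume that $E$ is compact and lies in $\{b>0\}$, in $\{b<0\}$, or in one of the sets \eqref{Gn}. Take smooth $\phi_\delta$ with $1_E\le\phi_\delta\le1$ and $|\phi_\delta'|\le C/\delta$, supported in the $\delta$-neighbourhood of $E$. Then $\int\phi_\delta\to0$ as $\delta\to0$.

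If $E\subset\{b\neq0\}$, put $F_\delta(x)=\int_{-\infty}^x\phi_\delta$. Then $\|F_\delta\|\to0$ and $\|F'_\delta\|\le1$, so $L_UF_\delta-b\phi_\delta\to0$ uniformly.

If $E\subset\Gamma_n$, we are in case (ii), and we put $F_\delta=-|\cdot|^{\alpha-1}*\phi_\delta$. The Riesz kernel is a multiple of the Green function of $A$, so $AF_\delta=c_\alpha\phi_\delta$ with $c_\alpha>0$. The functions $F_\delta$ tend to $0$ uniformly and have bounded $\alpha$-H\"older seminorms. Hence the $\nu$-part of $L_UF_\delta$ tends to $0$ uniformly. Off $E$ we have $|F_\delta'|\le C\dist(\cdot,E)^{-a}$ and $F_\delta'\to0$, while $|b|\le n\dist(\cdot,E)^a$ everywhere. So $bF_\delta'\to0$ boundedly and pointwise.

In both cases, Dynkin's formula for $e^{-t}F_\delta(X_t)$ gives $\E\int_0^\infty e^{-t}1_E(X_t)\,dt=0$.

Up to its exit from $U$, the original process has the same law as the process with generator $L_U$. A c\`adl\`ag path travels from a compact set $E\subset U$ to $\R\setminus U$ only finitely often in bounded time. By the strong Markov property, the original process also spends no time in null sets. Hence, for a null set $E$ and almost every $t$, the continuous function $P_t1_E$ vanishes at all rational points, and so everywhere. By the semigroup property, $P_t1_E=0$ for all $t>0$. Thus a transition density exists. \qed

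\section{Proof of Theorem \ref{t2}}\label{s6}

By reflection we may assume $\rho<0$. Put $\lambda_\pm=\lambda(1\pm\rho)/\alpha$, so that $\lambda_->\lambda_+\ge0$. The generator of $Z$ maps $\phi$ to $\mathcal U\phi'$, where
\[
\mathcal U\sigma(x)=\int k_\rho(y-x)\sigma(y)\,dy,\qquad k_\rho(t)=|t|^{-\alpha}\big(\lambda_+1_{t>0}-\lambda_-1_{t<0}\big).
\]
We construct a set $\mathcal C$ of dimension less than $\alpha$, and probability densities concentrating on it whose potentials are uniformly bounded from above. These densities show that one solution crosses $\mathcal C$ slowly for every $K$. The small dimension shows that another solution crosses it quickly for large $K$.

\emph{Step 1: The set and the densities.} Put
\[
\Lambda=\frac{\lambda_++\lambda_-}{a},\qquad D=\frac{\lambda_--\lambda_+}4,\qquad \eps=\frac D{4\Lambda^2}.
\]
For $N\ge2$ let $T$ be the $N\times N$ matrix with $T_{jj}=0$ and $T_{ji}=N^{-1}k_\rho((i-j)/N)$ for $i\neq j$. Then $\sum_i|T_{ji}|\le\Lambda$. The mean $\bar t$ of the entries of the vector $T\mathbf 1$ satisfies
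\[
\bar t=\frac{\lambda_+-\lambda_-}{N^2}\sum_{i>j}\Big(\frac{i-j}N\Big)^{-\alpha}\le-D .
\]
The vector $h=\mathbf 1-\eps(T\mathbf 1-\bar t\,\mathbf 1)$ has mean $1$ and entries in $[1/2,3/2]$, and
\begin{equation}\label{h}
h_j+\eps(Th)_j\le1+\eps\bar t+2\eps^2\Lambda^2\le1-\eps D/2 .
\end{equation}

Fix $\tau\in(0,1/2)$ with $\tau\le\eps D/16$, and define $\ell$ by $N\ell^\alpha=1-\tau$. Put $\pi_j(x)=(j-1)/N+\ell x$ and $\Delta_j=\pi_j([0,1])$, $1\le j\le N$. For $x\in\Delta_j$, $y\in\Delta_i$ and $i\ne j$, we have
\[
k_\rho(y-x)=NT_{ji}\big(1+O(N\ell)\big),
\]
and $N\ell\to0$ as $N\to\infty$. So we can fix $N$ such that the intervals $\Delta_j$ are disjoint and
\begin{equation}\label{far}
\sum_{i\ne j}\frac{h_i}N\sup_{x\in\Delta_j,\,y\in\Delta_i}k_\rho(y-x)\le(Th)_j+D/4\qquad\text{for all }j.
\end{equation}
Let $\mathcal C\subset[0,1]$ be the self-similar set of the maps $\pi_j$. It contains $0$ and has dimension $d=\log N/\log(1/\ell)<\alpha$. Define probability densities by
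\[
\sigma_0=1_{[0,1]},\qquad \sigma_{n+1}=\sum_j\frac{h_j}{N\ell}\,\sigma_n\circ\pi_j^{-1}.
\]
The support of $\sigma_n$ lies within $\ell^n$ of $\mathcal C$. We claim that
\begin{equation}\label{pot}
\mathcal U\sigma_n\le1/\eps\quad\text{on }\R,\qquad n\ge0 .
\end{equation}
For $n=0$ this follows from $\Lambda\le1/\eps$. Assume \eqref{pot} for $n$, and let $x\in\Delta_j$. By scaling, \eqref{far} and \eqref{h},
\[
\mathcal U\sigma_{n+1}(x)\le\frac{h_j}{(1-\tau)\eps}+(Th)_j+\frac D4\le\frac1\eps\Big(h_j+\eps(Th)_j+\frac{\eps D}2\Big)\le\frac1\eps .
\]
The function $\mathcal U\sigma_{n+1}$ is continuous. It is non-positive to the right of $\Delta_N$. It increases on each component of $\R\setminus\bigcup_j\Delta_j$, because $k_\rho'\le0$ off the origin. So the bound extends to $\R$.

From now on the initial point is $x=-1$. Fix $t\in(0,\eps/4]$ such that $\P(\inf_{s\le t}Z_s\le-1)\le1/4$. Neither $\mathcal C$ nor $t$ depends on $K$.

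\emph{Step 2: A slow solution.} For $\delta\in(0,1]$ the drift $(b-\delta)_+$ is Lipschitz and vanishes near $\mathcal C$. Let $\underline X^\delta$ solve the corresponding SDE. Let $V'$ be a mollification of $\sigma_n$, and let $V(-\infty)=0$. For large $n$ and a narrow mollifier, $V'$ is supported in $\{b\le\delta\}\cap(-1/2,3/2)$. By \eqref{pot},
\[
(b-\delta)_+V'+\mathcal UV'\le1/\eps .
\]
Since $V\ge0$, $V(-1)=0$ and $V=1$ on $[3/2,\infty)$, optional stopping gives
\begin{equation}\label{slow}
\P\Big(\sup_{s\le t}\underline X^\delta_s>3/2\Big)\le t/\eps\le1/4 .
\end{equation}

\emph{Step 3: A fast solution.} Let $\overline X^\delta$ solve the SDE with the Lipschitz drift
\[
b^\delta=K\big((\dist(\cdot,\mathcal C)\wedge1)+\delta\big)^a .
\]
Put $\varrho=\dist(\cdot,\mathcal C)+\delta$ and fix $\gamma\in(0,\alpha-d)$. The constants $C$, $C_1$ below do not depend on $\delta$ or $K$. By self-similarity, for $s\le r$ the set $\{y\in I_r(x):\dist(y,\mathcal C)\le s\}$ has measure at most $Cr^ds^{1-d}$. Since $a+\gamma<1-d$, it follows that $\int_{I_r(x)}\varrho^{-a-\gamma}\le Cr^{\alpha-\gamma}$. Sum this bound over dyadic $r\ge\varrho(x)/2$, and use $\varrho\ge\varrho(x)/2$ on $I_{\varrho(x)/2}(x)$. We obtain
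\[
\int|x-y|^{-\alpha}\varrho(y)^{-a-\gamma}dy\le C_1\varrho(x)^{-\gamma}.
\]
Let $W'=\zeta\varrho^{-a-\gamma}$ and $W(-\infty)=0$, where $\zeta$ is continuous and $1_{[-2,2]}\le\zeta\le1_{[-3,3]}$. Then $W\in C_b^1$ and $0\le W\le C$. For $K\ge4\lambda_-C_1$ we have, on $(-2,2)$,
\[
b^\delta W'+\mathcal UW'\ge(K/2-\lambda_-C_1)\varrho^{-\gamma}\ge K/12 .
\]
The process $\overline X^\delta$ has finite variation, so Dynkin's formula applies to $W$. It shows that the exit time from $(-2,2)$ has mean at most $C/K$. For large $K$ this time exceeds $t$ with probability at most $1/4$. Also $\overline X^\delta_s\ge-1+Z_s$, so an exit to the left by time $t$ has probability at most $1/4$. Therefore
\begin{equation}\label{fast}
\P\Big(\sup_{s\le t}\overline X^\delta_s\ge2\Big)\ge1/2 .
\end{equation}

\emph{Step 4: Passage to the limit.} As $\delta\downarrow0$, the processes $\underline X^\delta$ increase and the processes $\overline X^\delta$ decrease, by comparison for ODEs. Their differences with $Z$ are uniformly Lipschitz in time, so both families converge locally uniformly. Both drifts converge uniformly to $b$, so the two limits are strong solutions of \eqref{SDE}. They inherit \eqref{slow} and \eqref{fast}, respectively, and hence have different laws. \qed

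\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{smooth}}
The map $x\mapsto X_t^x$ is increasing, and $|X_t^x-x-Z_t|\le t\|B\|$. This gives the monotonicity of $w$ and its limits.

Multiply the density of $\mu_0$ by a smooth even cut-off with values in $[0,1]$, equal to $0$ near the origin and to $1$ outside a small interval. We get a function $j$ with $j,j',j''\in L_1$, and we can arrange that $\Lambda=\int j>2\|B'\|$. Let $Y^x$ solve the equation from which the jumps of intensity $j$ have been removed. Conditioning on the first such jump gives
\[
w(x)=\int_0^\infty e^{-(q+\Lambda)t}\,\E\,(f+j*w)(Y_t^x)\,dt .
\]
Here $f+j*w\in C_b^2$, since $w$ is bounded. Moreover,
\[
|\partial_xY^x_t|\le e^{\|B'\|t},\qquad |\partial_x^2Y_t^x|\le t\|B''\|e^{2\|B'\|t}.
\]
So we may differentiate twice under the integral, which gives the $C^2_b$ bound. The process $e^{-qt}w(X_t^x)+\int_0^te^{-qs}f(X_s^x)\,ds$ is a martingale, and It\^o's formula yields the equation. \qed

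\subsection{Proof of Proposition \ref{pSDE}}
Rescale time so that $Z$ has the L\'evy measure $\mu_0$. First let $b$ be as in Proposition \ref{conv}. Choose $B_n^+\downarrow b$ and $B_n^-\uparrow b$ uniformly, with $B_n^\pm\in C_b^2$. As in Step 4 of Section \ref{s6}, the corresponding solutions converge monotonically to adapted solutions $X^-\le X^+$ of \eqref{SDE}. By comparison for ODEs, every solution of the integral equation, on any time interval, lies between $X^-$ and $X^+$. By Proposition \ref{conv},
\[
\E\int_0^\infty e^{-qt}\big(f(X_t^+)-f(X_t^-)\big)dt=0
\]
for all ramps $f$. Hence $X^+=X^-$ almost surely.

For general $b$, apply this to modifications of $b$ outside $[-n,n]$, $n\ge1$, made as in Section \ref{uniq}. Linear growth excludes explosion. \qed

\subsection{Proof of Proposition \ref{preg}}
By uniqueness, the law of $X_t$ is symmetric and equals the law of $t^{1/\alpha}X_1$. So the distance does not depend on $t$. Suppose that it is zero. A weak limit of $\alpha$-stable laws is $\alpha$-stable or degenerate, and $X_1$ has a density $p_1$. Thus $X_1$ is symmetric $\alpha$-stable, and $p_t(y)=t^{-1/\alpha}p_1(t^{-1/\alpha}y)$ is smooth and positive. The forward equation $(bp_t)'=\frac\lambda\alpha Ap_t-\partial_tp_t$ holds in the sense of distributions, and its right side is continuous. This forces $b\in C^1$, a contradiction. \qed

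\end{document}
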